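\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hR}{h_{\R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Monotonicity of entropy along straight lines]{Monotonicity of entropy along straight lines for real quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The level sets of the real entropy function are known to be connected in the half-plane $\sigma_1\geq-6$ of the moduli space of real quadratic rational maps. We prove that in this half-plane the entropy is monotone, in the ordinary sense, along every straight line $\Per_1(\mu)$. It is also monotone in each of two explicit coordinates, so that all but countably many level sets are locally Lipschitz arcs, and it is monotone on every vertical line $\sigma_1=s\geq-2$. The half-plane is optimal: in any larger one, both the monotonicity along lines and the connectedness of level sets fail.
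\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

A quadratic rational map $f$ with real coefficients preserves the circle $\hat\R=\R\cup\{\infty\}$. Its \emph{real entropy} $\hR(f)$ is the topological entropy of $f$ on this circle. Milnor \cite{Mil93} identified the real moduli space of such maps with the plane, using as coordinates the first two symmetric functions $\sigma_1,\sigma_2$ of the multipliers of the fixed points. A map with non-real critical points covers the circle twice and has real entropy $\log 2$. We therefore work in the closed set $\cD\subset\R^2$ of classes having a real representative with real critical points. Such representatives define a continuous function
\[
\hR:\cD\to[0,\log 2]
\]
that vanishes on $\partial\cD$; see \cite[\S2]{Fil} and \cite{Mis95}. Its level sets are the \emph{isentropes}.

Filom \cite[Theorem 1.2]{Fil} proved that the isentropes are connected in the part of $\cD$ where the three fixed points are real. Gao \cite{Gao} and Bonifant, Milnor and Sutherland \cite{BMS} proved the same for the unimodal region. Together these results cover the unimodal and $(-+-)$-bimodal regions, which carry all the positive entropy in the half-plane $\sigma_1\geq-6$. On the other hand, Filom and Pilgrim \cite{FP} showed that the full isentrope $\hR=h$ is disconnected for $\log\frac{1+\sqrt5}{2}<h<\log2$.

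Connectedness of level sets is a substitute for monotonicity. It does not say in which direction the entropy grows, and it says little about the shape of an isentrope. This leaves the following question.

\begin{question}\label{Q}
Is $\hR$ monotone in the ordinary sense along explicit lines that sweep out the half-plane $\sigma_1\geq-6$, as it is along the family $x^2+c$? Is $-6$ the exact threshold?
\end{question}

The answer to both parts is yes. The classes with a fixed point of multiplier $\mu\in\R$ form a straight line $\Per_1(\mu)$. For $\mu\neq0$ its intersection with $\cD$ is parametrized by
\begin{equation}\label{mixed}
g_{\mu,t}(z)=\frac1\mu\Big(z+\frac1z+t\Big),\qquad t\geq0.
\end{equation}

\begin{theorem}\label{main}
For every real $\mu\neq0$, the function $t\mapsto\hR(g_{\mu,t})$ is non-decreasing for $t\geq\max\{0,-\mu-2\}$. In particular, $\hR$ is monotone along every line $\Per_1(\mu)$ in $\cD\cap\{\sigma_1\geq-6\}$.
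\end{theorem}

There is a second monotone direction, which controls the shape of the isentropes. Consider the normal form
\begin{equation}\label{normal}
f_{b,c}(x)=c+\frac{x^2}{1+bx^2}.
\end{equation}
For $c<0$ this map has a unique fixed point $\alpha\in(c,0)$. Its multiplier $\mu_\alpha$ can replace $b$ as a coordinate. Every class with $\sigma_1>-6$ and $0<\hR<\log2$ has exactly one representative with $c<0$ and $\mu_\alpha<-1$ (Lemma \ref{reduction}).

\begin{theorem}\label{shape}
On the quadrant $\{\mu_\alpha<-1,\ c<0\}$, the entropy $\hR(f_{b,c})$ is non-increasing in $\mu_\alpha$ and non-decreasing in $c$. For $0<h<\log2$, the isentrope $\{\hR=h,\ \sigma_1>-6\}$ is, in logarithmic coordinates, the region between the graphs of two Lipschitz functions on $\R$. It is therefore contractible, and for all but countably many $h$ it is a locally Lipschitz open arc.
\end{theorem}

The quadratic polynomials form the vertical line $\sigma_1=2$, on which $\sigma_2=4c$. The classical monotonicity theorem \cite{MT} extends to other vertical lines.

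\begin{theorem}\label{vertical}
For every $s\geq-2$, the entropy $\hR$ is a non-increasing function of $\sigma_2$ on $\cD\cap\{\sigma_1=s\}$.
\end{theorem}

These lines contain every map of Filom's region whose entropy is less than $\log2$. Finally, the threshold $-6$ cannot be lowered, either in Theorem \ref{main} or in the connectedness results quoted above.

\begin{theorem}\label{sharp}
Let $s<-6$. In no neighborhood of the point $(s,2s-3)$ is $\hR$ monotone along the line $\Per_1(s-2)$, or along the line $\sigma_1=s$. Moreover, a continuum of isentropes have disconnected intersection with the half-plane $\sigma_1\geq s$.
\end{theorem}

We do not know whether Theorem \ref{vertical} holds for $-6<s<-2$; see \S\ref{S6}.

\textbf{Motivation.}
For real polynomials of higher degree with real critical points the isentropes are connected \cite{BvS15}. Yet they need not be locally connected, and the entropy need not be monotone in a single critical value \cite{BvS13}. So Theorems \ref{main}--\ref{vertical} are not formal consequences of connectedness.

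Monotonicity along a curve was previously available when one critical orbit is under control. This is so on curves defined by a critical orbit relation \cite{LSvS}. It is also so on $\Per_1(\mu)$ for $|\mu|<1$, where Theorem \ref{main} is implicit in the straightening argument of \cite[\S6.1]{Fil}. The new case of Theorem \ref{main} is $|\mu|>1$, where neither critical orbit is prescribed.

As in the work of Tsujii \cite{Tsu} and of Levin, Shen and van Strien \cite{LSvS}, we reduce monotonicity to the sign of a sum along a periodic critical orbit. Those papers determine the sign by holomorphic methods. Smania \cite{Sma} recently gave a purely real proof for the family $|x|^\ell+c$, based on the nonlinearity of inverse branches. Our argument is also real, but has a different mechanism. Certain truncated parabolic vector fields pull back to averages of fields of the same kind. If the sign were wrong, these fields would produce an invariant density inside the basin of an attracting cycle. This step is modeled on the contraction argument for quadratic differentials in \cite{DH,Tsu}.

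\textbf{Outline.}
In \S\ref{S2} we pass to a family of interval maps and recall how transversality yields monotonicity. The main tool, Theorem \ref{fold}, is proved in \S\ref{S3}. It is applied in \S\ref{S4} to obtain Theorems \ref{main}--\ref{vertical}. Theorem \ref{sharp} is proved in \S\ref{S5}, independently of \S\S\ref{S3}--\ref{S4}. In \S\ref{S6} we comment on other critical orders.

\textbf{Notation and terminology.}
A \emph{lap} is a maximal interval of monotonicity. We write $x_+=\max\{x,0\}$, and $\langle a,q\rangle$ for the open interval with endpoints $a,q$ in either order. Functions on the line are regarded as vector fields, so $F^*u=(u\circ F)/F'$. By convention $F^*u=0$ wherever $F'$ is zero or undefined. We also put
\[
V_q(y)=-\big((y-q)_+\big)^2,\qquad u^{\odd}(y)=u(y)-u(-y).
\]

\section{The moduli space and a family of interval maps}\label{S2}

\subsection{Normal forms}
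The coordinates of $g_{\mu,t}$ are \cite[Appendix C]{Mil93}
\begin{equation}\label{coord1}
\sigma_1=\mu-2+\frac{4-t^2}{\mu},\qquad
\sigma_2=\Big(\mu+\frac1\mu\Big)\sigma_1-\mu^2-\frac2\mu .
\end{equation}
Thus $\Per_1(\mu)$ has slope $\mu+1/\mu$.

If $\sigma_1\neq-6$, neither critical point is mapped to the other \cite[\S10]{Mil93}. Placing the critical points at $0,\infty$ and rescaling then gives the form \eqref{normal}. With $A=1+bc$, a computation gives
\begin{equation}\label{coord2}
\sigma_1=2+8bc=8A-6,\qquad \sigma_2=4(b+A^3c)+4bc(2bc-1).
\end{equation}
Exchanging the two critical points replaces $(b,c)$ by $(A^3c,\,b/A^3)$.

Suppose $c<0$. A finite point $p$ is fixed by $f_{b,c}$ exactly when the first equation below holds, and its multiplier is then given by the second:
\begin{equation}\label{fixed}
b=\frac1{p-c}-\frac1{p^2},\qquad \mu_p=\frac{2(p-c)^2}{p^3}.
\end{equation}
As $p$ runs through $(c,0)$, the first expression decreases from $+\infty$ to $-\infty$, and the second from $0$ to $-\infty$. So there is a unique fixed point $\alpha\in(c,0)$. For fixed $c$, its multiplier $\mu_\alpha$ is an increasing function of $b$ with range $(-\infty,0)$.

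If $b\geq0$, there is no other negative fixed point. If $b<0$, there are exactly two other fixed points, $\beta>0$ and $\beta'<c$. The point $\beta$ is simple and lies before the positive pole, and $f_{b,c}(x)<x$ on $[0,\beta)$. Hence $\mu_\beta>1$. The fixed point formula $\sum_p(1-\mu_p)^{-1}=1$ gives
\begin{equation}\label{product}
\frac{1-\mu_\alpha\mu_{\beta'}}{(1-\mu_\alpha)(1-\mu_{\beta'})}=\frac1{\mu_\beta-1}>0,
\qquad\text{so}\qquad \mu_\alpha\mu_{\beta'}<1 .
\end{equation}

\subsection{Reduction to a unimodal map}
Let $\cO\subset\cD$ be the open set where $\sigma_1>-6$ and $0<\hR<\log2$. The following lemma is a variant of the reductions in \cite[\S4]{Fil}.

\begin{lemma}\label{reduction}
Each point of $\cO$ has exactly one representative $f=f_{b,c}$ with $c<0$ and $\mu_\alpha<-1$. This representative satisfies
\begin{equation}\tag{U}\label{U}
\begin{gathered}
c<0<f(c),\qquad f'(\alpha)<-1,\\
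f\text{ has no pole in }[c,-c],\qquad f(x)<x\text{ on }[0,-c].
\end{gathered}
\end{equation}
Moreover, $\hR(f)$ is the entropy of the unimodal self-map $f$ of $[c,f(c)]$, and
\begin{equation}\label{jacobian}
A|c|>1,\qquad \frac{\partial\sigma_2}{\partial c}\Big|_{bc=\mathrm{const}}>0 .
\end{equation}
In particular, $(b,c)$ are real-analytic coordinates on $\cO$.
\end{lemma}

\begin{proof}
Here $A>0$. If $b,c\geq0$, then $f$ maps $\hat\R$ into $[0,\infty]$, where it is monotone, so $\hR(f)=0$. After exchanging the critical points if necessary, we may thus assume $c<0$.

A fixed point or a pole in $(0,-c]$ would give a smallest positive fixed point $p\leq-c$. Both halves of $[-p,p]$ would then cover $[-p,p]$, forcing $\hR(f)=\log2$. Hence $f$ has no pole in $K=[c,-c]$ and $f(x)<x$ on $[0,-c]$. It follows that $f(K)=[c,f(c)]\subset K$.

If $f(c)\leq0$, then $f$ is monotone on $f(K)$. Suppose $f(c)>0$ and $\mu_\alpha\geq-1$. Since $f$ has negative Schwarzian derivative, Singer's theorem \cite[Theorem II.6.1]{dMvS} shows that the immediate basin of $\alpha$ in $[c,f(c)]$ contains $0$ or an endpoint. Being an invariant interval, it is then all of $[c,f(c)]$. So $f|_K$ has positive entropy only if $f(c)>0$ and $\mu_\alpha<-1$.

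If $b\geq0$, every recurrent point outside $K$ is fixed, so $K$ carries all the entropy. The other normal form has a non-negative constant term, which gives uniqueness. If $b<0$, the discussion above applies to both normal forms. It yields an invariant arc $K'$ around $\infty$, and every orbit except those of $\pm\beta$ enters $K$ or $K'$. By \eqref{product}, at most one of $\alpha,\beta'$ is repelling. So exactly one of $K,K'$ has positive entropy, and this singles out the representative.

Finally, $f(c)>0$ reads $A|c|>1$. Hence $A^3c^2>A>bc$, and the derivative in \eqref{jacobian} equals $4(A^3-b/c)>0$.
\end{proof}

\subsection{From transversality to monotonicity}\label{S2.3}
Let $f$ satisfy \eqref{U}, and suppose that $0$ has period $n$. Put $z_k=f^k(0)$ and $P=\{z_1,\dots,z_n\}$, and define
\begin{equation}\label{nu}
\nu(u)=\sum_{k=1}^n\frac{u(z_k)}{(f^{k-1})'(c)}.
\end{equation}
Shifting the index gives
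\begin{equation}\label{invariance}
\nu(u)=u(c)+\nu(f^*u)\qquad\text{for every function }u.
\end{equation}

At such a parameter, let $\Theta$ be the differential of $(b,c)\mapsto f_{b,c}^n(0)$ divided by $(f^{n-1})'(c)$. Let $W$ be a polynomial of degree at most two, and let $\phi_\tau$ be its M\"obius flow. After a linear conjugacy, the family $\phi_\tau\circ f$ is a curve in the $(b,c)$-plane. Its tangent vector $X_W$ at $\tau=0$ is
\begin{equation}\label{flow}
\dot b=-\tfrac12W''-2bW'(c),\qquad \dot c=W(c)+cW'(c).
\end{equation}
Since $f^n(0)=0$, the conjugacy does not affect $\Theta$, and the chain rule gives
\begin{equation}\label{theta}
\Theta(X_W)=\nu(W).
\end{equation}

The next criterion is standard; compare \cite{Tsu,LSvS}.

\begin{proposition}\label{criterion}
Let $\gamma$ be a $C^1$ curve of parameters satisfying \eqref{U}. Suppose $\Theta(\gamma')<0$ at every point of $\gamma$ where $0$ is periodic. Then the entropy of $f$ on $[c,f(c)]$ is non-decreasing along $\gamma$.
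\end{proposition}

\begin{proof}
When $0$ is not periodic, put $\theta_k=\sgn(z_1\cdots z_k)$. By kneading theory \cite{MT}, the entropy is a non-increasing function of $(\theta_k)_{k\geq1}$ in the lexicographic order.

Suppose $0$ has period $n$ at the parameter $\tau_0$. For nearby $\tau\neq\tau_0$ we have $z_n\neq0$. The point $0$ is attracted to the continuation of the cycle, so it is not periodic. The signs $\theta_1,\dots,\theta_{n-1}$ are constant near $\tau_0$, whereas $\theta_n=\sgn\big(\Theta(\gamma')(\tau-\tau_0)\big)$ passes from $+1$ to $-1$.

For each $N$, therefore, $(\theta_1,\dots,\theta_N)$ is locally constant off a closed discrete set and decreases across each point of that set. So the entropy is non-decreasing on the dense set of parameters where $0$ is not periodic. By continuity \cite{Mis95}, it is non-decreasing everywhere.
\end{proof}

We shall also use an elementary remark. A continuous function from an interval to $[0,\log2]$ is non-decreasing if it is so near each point where its value lies in $(0,\log2)$. Hence only the parts of our curves that lie in $\cO$ will matter.

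\section{A positivity theorem}\label{S3}

Fix a real number $\ell>1$. Quadratic rational maps require only $\ell=2$, but the general case is no harder.

\subsection{Tails}
For $a\neq q$, the \emph{tail} from $a$ to $q$ is the vector field
\[
\omega_{a,q}(y)=\sgn(q-a)\Big(\frac{y-q}{a-q}\Big)^2\quad\text{for }y\in\langle a,q\rangle,
\]
extended by zero. It jumps up by $1$ at $a$, and $|\omega_{a,q}|\leq1$.

A homeomorphism between compact intervals is \emph{standard} if it is a composition of homeomorphisms between compact intervals, each of which is a M\"obius map or a restriction of $x\mapsto x^\ell$ to $x\geq0$.

\begin{lemma}\label{pullback}
Let $\varphi$ be standard, let $a$ be an interior point of its domain, and let $q\neq a$ be another point of its domain. There is a probability measure $\pi$ on $\langle a,q\rangle\cup\{q\}$ such that
\[
\varphi^*\omega_{\varphi(a),\varphi(q)}=\frac1{|\varphi'(a)|}\int\omega_{a,r}\,d\pi(r).
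\]
\end{lemma}

\begin{proof}
The property passes to compositions. For a M\"obius map we may take $\pi=\delta_q$, because $(\varphi(x)-\varphi(q))^2=\varphi'(x)\varphi'(q)(x-q)^2$.

Let $\varphi(x)=x^\ell$. On $\langle a,q\rangle$ the left side is a positive multiple of $\sgn(q-a)\,w$, where
\[
w(x)=x^{1-\ell}(x^\ell-q^\ell)^2,\qquad
w'''(x)=\ell(\ell^2-1)\,x^{-\ell-2}(x^{2\ell}-q^{2\ell}).
\]
Thus $w(q)=w'(q)=0$, $w''(q)\geq0$, and $w'''(r)$ has the sign of $r-q$. Taylor's formula gives
\[
w(x)=\tfrac12w''(q)(x-q)^2+\tfrac12\int_{\langle x,q\rangle}|w'''(r)|\,(x-r)^2\,dr .
\]
This expresses the left side as a positive combination of the tails $\omega_{a,r}$. Letting $x\to a$ shows that the total mass is $1/\varphi'(a)$.
\end{proof}

The next identity shortens a tail that runs past a given point $e$.

\begin{lemma}\label{trim}
Let $q<a<e<r$. There are $\theta\in(0,1)$ and $\gamma,\gamma'>0$ such that, on $(-\infty,e]\setminus\{a\}$,
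\begin{equation}\label{trimming}
\omega_{a,r}=\theta\,\omega_{a,e}+(1-\theta)\,\omega_{a,q}+\gamma'V_a-\gamma V_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi_p=1/(p-a)$. Since $\xi_q<0<\xi_r<\xi_e$, we can write $\xi_r=\theta\xi_e+(1-\theta)\xi_q$ with $0<\theta<1$. Take $\gamma=(1-\theta)\xi_q^2$ and $\gamma'=\theta(1-\theta)(\xi_e-\xi_q)^2$. To the left of $a$ both sides of \eqref{trimming} vanish. At $y=a+\delta\in(a,e]$, the identity reads
\[
(1-\xi_r\delta)^2=\theta(1-\xi_e\delta)^2+(1-\theta)(1-\xi_q\delta)^2-\gamma'\delta^2,
\]
and this is checked by expanding.
\end{proof}

\subsection{Cycles through an endpoint}
Call a cycle \emph{attracting} if all orbits in some neighborhood converge to it.

\begin{lemma}\label{density}
Let $F$ be a continuous self-map of a compact interval $K$, of class $C^1$ with non-zero derivative outside a finite set. Let $D\geq0$ be a bounded measurable function on $K$ such that
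\begin{equation}\label{PF}
D(a)\leq\sum_{x\in K,\ F(x)=a}\frac{D(x)}{|F'(x)|}\qquad\text{for almost every }a\in K.
\end{equation}
Then $D=0$ almost everywhere near any attracting cycle.
\end{lemma}

\begin{proof}
The two sides of \eqref{PF} have the same integral, so they agree almost everywhere. Hence $D\,dx$ is a finite invariant measure, and almost every point for this measure is recurrent. Near an attracting cycle, only the points of the cycle are recurrent.
\end{proof}

\begin{theorem}\label{fold}
Let $I=[e_0,e]\subset I'=[e_0,e']$. Let $F:I'\to I$ be a continuous map with two laps, each mapped onto $I$ by a standard homeomorphism. Suppose that $e$ lies on an attracting cycle $P$. Let $\nu(u)=\sum_{z\in P}\nu_z\,u(z)$ be a real functional with $\nu_e<0$, and assume
\[
\nu(\omega_{a,q})=\nu(F^*\omega_{a,q})\qquad\text{for all distinct }a,q\in I.
\]
Then $\nu(V_q)>0$ for every $q\in[e_0,e)$.
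\end{theorem}

\begin{proof}
The function $\Gamma(q)=\nu(V_q)$ is continuous. It vanishes for $q\geq e$ and is positive just to the left of $e$. If the theorem fails, $\Gamma$ has a largest zero $q_0$ in $[e_0,e)$. Then $\Gamma\geq0$ on $[q_0,\infty)$. Put $J=[q_0,e]$.

\emph{Step 1: admissible intervals.}
Call an open interval \emph{admissible} if it contains none of the sets $F^k(J)$, $k\geq0$. Subintervals of an admissible interval are admissible, and so are its preimages in the two laps. The interior of $J$ is admissible as well. Indeed, if $F^k(J)\subset\operatorname{int}J$, then $F^{km}(J)\subset\operatorname{int}J$ for all $m\geq1$. This is impossible, since the endpoint $e$ of $J$ is periodic.

For $a\in\operatorname{int}I$ define
\[
D(a)=\sup\Big(\{0\}\cup\big\{-\nu(\omega_{a,q}):\ q\in I\setminus\{a\},\ \langle a,q\rangle\text{ admissible}\big\}\Big),
\]
and put $D=0$ elsewhere. Then $0\leq D\leq\sum|\nu_z|$. Admissibility is a closed condition on $(a,q)$, and $\nu(\omega_{a,q})$ is continuous where $a\notin P\cup\{q\}$. So, up to a finite set, each set $\{D>\lambda\}$ with $\lambda\geq0$ is the projection of a $\sigma$-compact set. Thus $D$ is measurable.

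\emph{Step 2: tails in the larger interval.}
Let $x,r\in I'$ with $x\notin P\cup\{e_0,q_0\}$ and $\langle x,r\rangle$ admissible. We claim that
\begin{equation}\label{claim}
\nu(\omega_{x,r})\geq-D(x).
\end{equation}
If $x,r\in I$, this is the definition of $D$. If $x,r\geq e$, the tail vanishes on $P$. Two cases remain.

If $r<e<x$, admissibility forces $r\geq q_0$. On $P$ the tail is a positive multiple of $V_r$, and $\Gamma(r)\geq0$.

If $x<e<r$, admissibility forces $x>q_0$. Apply Lemma \ref{trim} with $q=q_0$. Since $\Gamma(x)\geq0=\Gamma(q_0)$, we get
\[
\nu(\omega_{x,r})\geq\theta\,\nu(\omega_{x,e})+(1-\theta)\,\nu(\omega_{x,q_0}).
\]
Both intervals on the right lie in $\operatorname{int}J$, so they are admissible. This proves \eqref{claim}.

\emph{Step 3: the contradiction.}
Let $a\in\operatorname{int}I$ have preimages $x_1,x_2\in I'$ outside $P\cup\{q_0\}$. This excludes only finitely many $a$. Let $q\in I$ with $\langle a,q\rangle$ admissible. By Lemma \ref{pullback} and \eqref{claim},
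\[
\nu(\omega_{a,q})=\nu(F^*\omega_{a,q})
=\sum_{i=1}^2\frac1{|F'(x_i)|}\int\nu(\omega_{x_i,r})\,d\pi_i(r)
\geq-\sum_{i=1}^2\frac{D(x_i)}{|F'(x_i)|}.
\]
Since $D=0$ outside $I$, the function $D$ satisfies \eqref{PF} for $F|_I$. By Lemma \ref{density}, it vanishes almost everywhere near $P$.

On the other hand, $\Gamma(q_0)=0$ implies that some $z\in P\cap(q_0,e)$ has $\nu_z\neq0$. Consider short tails around $z$, inside $J$ and meeting no other point of $P$. The sign of $\omega_{a,q}(z)$ depends only on which side of $z$ the point $a$ lies, and both signs occur. So $D>0$ on a one-sided neighborhood of $z$. This is a contradiction.
\end{proof}

\section{Monotonicity results}\label{S4}

\subsection{Positive transversality}
In this subsection $\ell>1$ is arbitrary and
\begin{equation}\label{general}
f(x)=c+\frac{|x|^\ell}{1+b|x|^\ell}.
\end{equation}
As before, $\alpha$ denotes the fixed point in $(c,0)$ and $\mu_\alpha$ its multiplier. The functional $\nu$ is defined by \eqref{nu}, and it satisfies \eqref{invariance}.

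\begin{theorem}\label{trans}
Suppose that $f$ satisfies \eqref{U} and that $0$ is periodic. Then:
\begin{enumerate}[\upshape(a)]
\item $\nu\big((y-c)^2\big)<0$;
\item $\nu\big((y-\alpha)^2\big)<0$;
\item $\nu\big((y-p)^2\big)>0$ for every positive fixed point $p$;
\item $\nu(y)<0$, provided $2bc>-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=f(c)\in(0,-c)$ and $\Gamma(q)=\nu(V_q)$. The cycle $P$ is attracting and lies in $[c,d]$.

(a) Apply Theorem \ref{fold} to $f:[c,-c]\to[c,d]$. The weight of $d$ is $1/f'(c)<0$. Tails in $[c,d]$ vanish at $c$, so the invariance hypothesis follows from \eqref{invariance}. We obtain
\begin{equation}\label{Gamma}
\Gamma(q)>0\quad(c\leq q<d),\qquad \Gamma(q)=0\quad(q\geq d).
\end{equation}
The case $q=c$ is (a).

(b) Define $u$ on $[c,d]$ by $u=0$ on $[c,\alpha]$ and
\[
u(f(x))=f'(x)(x-\alpha)^2\qquad(c\leq x\leq\alpha).
\]
We first check that $u'''\geq0$ on $(\alpha,d]$. In the coordinate $Y=|x|^\ell$, this vector field is $-\ell\,Y^{1-1/\ell}(Y^{1/\ell}-|\alpha|)^2$. Its third derivative is
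\[
(1-\ell^{-2})\,Y^{-2-1/\ell}\,(Y^{2/\ell}-\alpha^2)\geq0 .
\]
The coordinates $Y$ and $y=f(x)$ differ by a M\"obius map $M$, and $(M^*u)'''=(u'''\circ M)(M')^2$. So the sign is the same in the coordinate $y$.

Since $u(y)\sim(y-\alpha)^2/\mu_\alpha$ as $y\downarrow\alpha$, Taylor's formula gives
\[
u=\frac{V_\alpha}{|\mu_\alpha|}-\frac12\int_\alpha^d u'''(q)\,V_q\,dq,
\qquad\text{so}\qquad \nu(u)\leq\frac{\Gamma(\alpha)}{|\mu_\alpha|}.
\]
On the other hand, $f^*u$ is odd, and on $[c,-c]$ it equals $(y-\alpha)^2+V_\alpha+V_{-\alpha}$. By \eqref{invariance} and \eqref{Gamma},
\[
\nu\big((y-\alpha)^2\big)\leq\Big(\frac1{|\mu_\alpha|}-1\Big)\Gamma(\alpha)-\Gamma(-\alpha)<0 .
\]

(c) By \eqref{U} we have $p>-c$. There is no pole in $[0,p]$, because $f$ is negative beyond a pole. Thus $f$ maps both laps of $[-p,p]$ onto $[c,p]$. Apply Theorem \ref{fold} to
\[
F(x)=-f(-x),\qquad F:[-p,p]\to[-p,-c],
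\]
with the functional $u\mapsto-\nu\big(u(-y)\big)$. It gives weight $-1$ to the endpoint $-c$, and the invariance hypothesis again follows from \eqref{invariance}. The conclusion for $q=-p$ is (c).

(d) Put $e=-c$. Since $2bc>-1$, there is $e'>e$ such that $f$ maps $[0,e']$ homeomorphically onto $K=[-e,e]$. Apply Theorem \ref{fold} to $F=|f|:[0,e']\to[0,e]$, with the cycle $\{|z|:z\in P\}$ and the functional $u\mapsto\nu(u^{\odd})$. The weight of $e$ is $-1$. For a tail $\omega$ in $[0,e]$ we have $(F^*\omega)^{\odd}=f^*(\omega^{\odd})$ and $\omega^{\odd}(c)=0$, which gives the invariance. Hence
\begin{equation}\label{Sigma}
\nu(V_x^{\odd})>0\qquad(0\leq x<e).
\end{equation}

Suppose now that $\nu(y)\geq0$. For $a\in\operatorname{int}K$ put
\[
D(a)=\sup\big(\{0\}\cup\{-\nu(\omega_{a,q}):q\in K\setminus\{a\}\}\big).
\]
This function is bounded, and lower semicontinuous off $P$. If $a>d$, then on $P$ each such tail is zero or a positive multiple of $V_q$. So $D(a)=0$ by \eqref{Gamma}.

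Let $a=f(x)$ with $0<x<e$ and $\pm x\notin P$. For $q\in K\setminus\{a\}$, Lemma \ref{pullback} and \eqref{invariance} give
\[
\nu(\omega_{a,q})=\frac1{f'(x)}\int\nu(\omega_{x,r}^{\odd})\,d\pi(r),
\]
where $\pi$ is a probability measure on $[0,e']$. We claim that
\begin{equation}\label{pair}
\nu(\omega_{x,r}^{\odd})\geq-D(x)-D(-x).
\end{equation}
For $r\in K$ this follows from $\omega_{x,r}^{\odd}=\omega_{x,r}+\omega_{-x,-r}$. For $r>e$, take odd parts in \eqref{trimming} with $q=-e$. Since $V_{-e}^{\odd}=-4ey$ on $K$, we get, on $P$,
\[
\omega_{x,r}^{\odd}=\theta\,\omega_{x,e}^{\odd}+(1-\theta)\,\omega_{x,-e}^{\odd}+\gamma'V_x^{\odd}+4e\gamma\,y .
\]
The functional $\nu$ is non-negative on the last two terms, by \eqref{Sigma} and our assumption. This proves \eqref{pair}.

Thus $D$ satisfies \eqref{PF} for $f|_K$. But the point $0\in P$ is interior to $K$ and has non-zero weight. Short tails around it show that $D>0$ on a one-sided neighborhood of $0$, contradicting Lemma \ref{density}.
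\end{proof}

\subsection{Proofs of the monotonicity theorems}
We return to $\ell=2$. Three vector fields of the form \eqref{flow} are needed.
\begin{itemize}
\item For $W=(y-c)^2$ we have $\dot c=0$ and $\dot b=-1$.
\item For $W=y$ we have $\dot c=2c$ and $\dot b=-2b$. By \eqref{coord2} and \eqref{jacobian}, $X_W$ points vertically downward in the $(\sigma_1,\sigma_2)$-plane.
\item For $W=(y-p)^2$, where $p$ is a fixed point, the flow preserves $p$ and its multiplier. So $X_W$ is tangent to $\Per_1(\mu_p)$, and
\begin{equation}\label{along}
\dot c=(p-c)(p-3c),\qquad \dot\sigma_1=8\,(bp^2+A|c|).
\end{equation}
If $p=\alpha$ or $p>0$, then $1+bp^2>0$. Hence $\dot\sigma_1>0$ by \eqref{jacobian}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{vertical}]
Let $s>-2$, so that $2bc>-1$. By Theorem \ref{trans}(d), \eqref{theta} and Proposition \ref{criterion}, $\hR$ is locally non-increasing in $\sigma_2$ at points of $\cO$. Hence it is non-increasing on each component of $\cD\cap\{\sigma_1=s\}$.

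By \eqref{coord2}, this set is the whole line for $-6<s\leq2$, and consists of two rays for $s>2$. On the upper ray $b,c>0$, so $\hR=0$ there. This proves the theorem for $s>-2$. The case $s=-2$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu>0$ and $t\geq2$, both laps of $[-\infty,0]$ cover this arc, so $\hR(g_{\mu,t})=\log2$. If $-2\leq\mu<0$ and $t\leq2+\mu$, the image of $\hat\R$ avoids $(-1,1)$, so $\hR(g_{\mu,t})=0$. For all other $t>\max\{0,-\mu-2\}$, formula \eqref{coord1} gives
\[
\sigma_1+6=\frac{(\mu+2)^2-t^2}{\mu}>0.
\]
It therefore suffices to work in $\cO$.

As $t$ grows, $\sigma_1$ increases if $\mu<0$ and decreases if $\mu>0$. Let $E_\mu=(1,\mu+1/\mu)$ be the direction of $\Per_1(\mu)$. By Proposition \ref{criterion}, we must show that $\Theta(E_\mu)$ has the sign of $\mu$ whenever $0$ is periodic for the representative $f_{b,c}$. Let $p$ be a real fixed point of $f_{b,c}$ with multiplier $\mu$.

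If $p=\alpha$ or $p>0$, then $E_\mu$ is a positive multiple of $X_W$ for $W=(y-p)^2$. By \eqref{fixed}, $\mu$ has the sign of $p$. So the claim is Theorem \ref{trans}(b) or (c).

Otherwise $b<0$ and $p=\beta'$. Then $\mu<0$, and \eqref{product} gives $1/\mu<\mu_\alpha<-1$. Hence $\mu+1/\mu<\mu_\alpha+1/\mu_\alpha$, that is,
\[
E_\mu=E_{\mu_\alpha}+k\,(0,-1)\qquad\text{with }k>0.
\]
The form $\Theta$ is negative on both summands, by Theorem \ref{trans}(b) and (d).

The remaining line $\Per_1(0)$ is the line $\sigma_1=2$, which is covered by Theorem \ref{vertical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
If $c<0$ and $A\leq0$, then $f_{b,c}$ maps $\hat\R$ into $(-\infty,0]$ and has zero entropy. So the points of the quadrant with $0<\hR<\log2$ are exactly the representatives of $\cO$.

By Theorem \ref{trans}(a) and Proposition \ref{criterion}, $\hR$ is non-increasing in $b$, hence in $\mu_\alpha$, when $c$ is fixed. When $\mu_\alpha$ is fixed we use $W=(y-\alpha)^2$, for which $\dot c>0$ by \eqref{along}. Theorem \ref{trans}(b) then shows that $\hR$ is non-decreasing in $c$.

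Thus $\hR$ is non-decreasing in each of the coordinates
\[
\xi=\log(-1-\mu_\alpha),\qquad \eta=-\log(-c),
\]
which range over $\R^2$. Fix $0<h<\log2$. The set $\{\hR\geq h\}$ is closed, non-empty and proper, and is invariant under translation by the positive quadrant. It is therefore of the form $\{\xi+\eta\geq\varphi_-(\xi-\eta)\}$ for a $1$-Lipschitz function $\varphi_-:\R\to\R$. In the same way, $\{\hR\leq h\}=\{\xi+\eta\leq\varphi_+(\xi-\eta)\}$. The isentrope is the region
\[
\varphi_-(\xi-\eta)\leq\xi+\eta\leq\varphi_+(\xi-\eta),
\]
where $\varphi_-\leq\varphi_+$. It has interior unless $\varphi_-=\varphi_+$, and only countably many isentropes can have interior.
\end{proof}

\section{The \texorpdfstring{$(+-+)$}{(+-+)}-bimodal case}\label{S5}

Reversals of monotonicity are expected when two turning points are active \cite{DGYKK}. We locate such reversals next to the line $\Per_1(1)$ by following both critical values through a saddle-node passage. Saddle-node bifurcations are also used in \cite{BvS13}, to study isentropes of polynomials.

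\begin{proposition}\label{reversal}
Let $T>3$. Let $(f_\eps)_{\eps\geq0}$ be a continuous family of real quadratic maps with $f_0(z)=z+1/z+T$. Suppose that $f_\eps$ has only one real fixed point for $\eps>0$. Then $\hR(f_0)=\log2$, and there are arbitrarily small $0<\eps''<\eps'$ with $\hR(f_{\eps''})<\hR(f_{\eps'})$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit map.}
Let $x_1<-1<x_2<0$ be the zeros of $f_0$. The arcs $[-\infty,x_1]$ and $[x_2,0]$ are both mapped onto $[-\infty,0]$, so $\hR(f_0)=\log2$. Let $g$ be the inverse of $f_0|_{(-\infty,-1]}$; it is increasing and convex. Put
\[
C_j=g^j([x_2,0])=[l_j,r_j],\qquad H_j=g^j\big((x_1,x_2)\big)=(r_{j+1},l_j).
\]
These intervals tile $(-\infty,0]$, and $l_j-l_{j+1}$ increases to $T$.

Since $x_1x_2=1$, we have $f_0'\geq1-x_2^2$ on $C_1$. Hence $|C_1|\leq|x_2|/(1-x_2^2)=1/|H_0|$. Also $|H_0|^2=T^2-4>5$. The convexity of $g$ now gives
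\begin{equation}\label{thin}
|C_{j+1}|<\tfrac15|H_j|\qquad(j\geq0).
\end{equation}

\emph{Step 2: a formula for the entropy.}
Let $G_\eps$ be the arc omitted by $f_\eps$. It is close to $(T-2,T+2)$. Put $\lambda_\eps=\exp\hR(f_\eps)$, so that $\lambda_\eps\to2$. Cut the circle at a point of $G_\eps$. The semiconjugacy to a map of constant slope \cite[Theorem 7.4]{MT} provides a non-atomic probability measure $m_\eps$ with $m_\eps(f_\eps(B))=\lambda_\eps m_\eps(B)$ for every arc $B$ in a lap. Both laps are mapped onto $\hat\R\setminus G_\eps$, and so
\begin{equation}\label{deficit}
m_\eps(G_\eps)=1-\lambda_\eps/2 .
\end{equation}

Let $m$ be any weak limit of $m_\eps$ as $\eps\to0$. Neither critical point of $f_0$ is periodic. So, for fixed $n$ and small $\eps$, the map $f_\eps^n$ has at most four laps on any sufficiently short arc. Such an arc has $m_\eps$-measure at most $4\lambda_\eps^{-n}$. Hence $m$ has no atoms, and $m(f_0(B))=2m(B)$ for arcs $B$ in a lap.

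The arc $[1,\infty]$ is mapped injectively into itself, so it is $m$-null. Its preimage $[0,1]$ is then null too, and so is each $H_j$. Consequently
\begin{equation}\label{mass}
m(H_j)=0,\qquad m(C_j)=2^{-j-1}.
\end{equation}
Moreover, every subinterval of $C_j$ adjacent to $l_j$ or to $r_j$ has positive measure. Indeed, one of its iterates covers a neighborhood of $-\infty$ in $[-\infty,0]$, which contains some $C_i$.

\emph{Step 3: the passage through infinity.}
Write $G_\eps=(u_0,v_0)$, and put $u_k=f_\eps^k(u_0)$ and $v_k=f_\eps^k(v_0)$. Let $\Lambda$ be the arc that runs from a point of $(1,T-2)$ through $\infty$ to $x_1$. For small $\eps>0$, the map $f_\eps$ is increasing on $\Lambda$ and moves each of its points forward. Since $T>3$, we have $f_0(T-2)>T+2$. So $u_k<v_k<u_{k+1}$ in the order of $\Lambda$, throughout the first passage of these orbits through $\Lambda$.

In the coordinate $-1/z$, let $\rho_k$ be the ratio of the lengths of $[u_k,v_k]$ and $[v_k,u_{k+1}]$. In this coordinate $\log f_\eps'$ is uniformly Lipschitz near the parabolic point. The intervals $[u_k,u_{k+1}]$ have disjoint interiors. Hence $\log\rho_k$ varies by $O(|U|)$ while these intervals stay in a small neighborhood $U$ of that point, uniformly in $\eps$. In particular, for $\eps=0$ the ratios converge to some $\rho\in(0,\infty)$. Put $\delta=T\rho/(1+\rho)\in(0,T)$.

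Fix $0<\eta<\frac13\min\{\delta,\,T-\delta,\,T/6\}$. Far out on the negative axis, $f_0$ is close to translation by $T$, and the change of coordinate has little distortion on intervals of bounded length. We can therefore fix a large $j$, with $l_j-l_{j+1}>T-\eta$, such that the following holds for all small $\eps$ during the first passage:
\begin{equation}\label{phase}
v_k\in[r_{j+1},l_j]\quad\Longrightarrow\quad|v_k-u_k-\delta|<\eta .
\end{equation}

\emph{Step 4: two parameters.}
For $\eps=0$ the orbit $(v_k)$ never passes $\infty$. For each small $\eps>0$ it passes $l_j$ in finite time. So for large $k$ there is a smallest parameter $\eps_k'$ at which $v_k$ reaches $l_j$ on its first passage, and $\eps'_k\to0$. By continuity, there is $\eps''_k\in(0,\eps'_k)$ at which $v_k=r_{j+1}$. Let $B'_k$ and $B''_k$ denote the interval $(u_k,v_k)$ at these two parameters. By \eqref{thin} and \eqref{phase}:
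\begin{itemize}
\item if $\delta\leq T/2$, then $B_k'\subset H_j$ and $B_k''\supset(r_{j+1}-\eta,r_{j+1})$;
\item if $\delta>T/2$, then $B_k'\subset(l_{j+1}+\eta,l_j)$ and $B_k''\supset\operatorname{int}C_{j+1}$.
\end{itemize}
Pass to a subsequence along which both $m_{\eps'_k}$ and $m_{\eps''_k}$ converge. In either case, Step 2 gives
\begin{equation}\label{compare}
\limsup m_{\eps_k'}(B_k')<\liminf m_{\eps_k''}(B_k'').
\end{equation}

At both parameters, \eqref{deficit} reads $1-\lambda_\eps/2=\lambda_\eps^{-k}\,m_\eps\big((u_k,v_k)\big)$. This is exponentially small in $k$, so $(\lambda_\eps/2)^k\to1$. Therefore $2^k(1-\lambda_\eps/2)-m_\eps\big((u_k,v_k)\big)\to0$. By \eqref{compare}, $\lambda_{\eps_k''}<\lambda_{\eps_k'}$ for all large $k$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $T=\sqrt{3-s}>3$. The finite fixed points of $g_{\mu,t}$ solve $(\mu-1)z^2-tz-1=0$. They are non-real exactly when $t^2<4(1-\mu)$. At $(\mu,t)=(s-2,2T)$ they coincide. This map has coordinates $(s,2s-3)$ and is conjugate over $\R$ to $z+1/z+T$.

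Decreasing $t$ moves along $\Per_1(s-2)$ into the region of maps with one real fixed point. Alternatively, increase $\mu$ and keep $\sigma_1=s$. Then $t^2-4(1-\mu)=\mu(\mu+2-s)$ becomes negative, and $\sigma_2$ increases by \eqref{coord1}. After a fixed conjugacy, Proposition \ref{reversal} applies to both families. This proves the first assertion.

Applying the proposition twice to the vertical family, we find parameters $0<\eps_1<\eps_2<\eps_3$ with
\[
\hR(f_{\eps_3})<\hR(f_{\eps_1})<\hR(f_{\eps_2})\leq\hR(f_0).
\]
Take any $h_1<h_2$ strictly between $\hR(f_{\eps_1})$ and $\hR(f_{\eps_2})$. On the line $\sigma_1=s$ there are four points at which $\hR$ takes the values $h_2,h_1,h_2,h_1$, in this order.

Suppose both isentropes had connected intersection with the half-plane $\sigma_1\geq s$. Being closed and disjoint, these intersections would have disjoint path-connected neighborhoods in the half-plane. We would obtain two disjoint paths in the half-plane with interlaced endpoints on its boundary, which is impossible. So, with at most one exception, every value between $\hR(f_{\eps_1})$ and $\hR(f_{\eps_2})$ gives a disconnected intersection.
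\end{proof}

\section{Other critical orders}\label{S6}

Theorem \ref{trans} holds for every real $\ell>1$, and so does the proof of Proposition \ref{criterion}. Hence, as long as \eqref{U} holds, the entropy of the map \eqref{general} on $[c,f(c)]$ is monotone along the corresponding flows. For even $\ell$, these maps are the bicritical rational maps discussed in \cite[\S8]{Fil}.

When $b=0$, applying \eqref{invariance} to $u=y-c$ gives $c\,\nu(1)=(1-1/\ell)\,\nu(y)$. So Theorem \ref{trans}(d) becomes the inequality $\nu(1)>0$ for $|x|^\ell+c$. This inequality is due to Tsujii \cite{Tsu} for $\ell=2$, to Levin, Shen and van Strien \cite{LSvS} for even $\ell$, and to Smania \cite{Sma} in general.

The hypothesis in Theorem \ref{trans}(d) ensures that the symmetric interval $[c,-c]$ lies in the image of $f$. For $\ell=2$ this fails when $\sigma_1<-2$, and the tails used in the proof can then no longer be pulled back on the real line. Theorems \ref{vertical} and \ref{sharp} thus leave one range of vertical lines undecided.

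\begin{question}
Is $\hR$ a non-increasing function of $\sigma_2$ on the line $\sigma_1=s$ for $-6<s<-2$?
\end{question}

\end{document}
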